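\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\vp}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\mad}{mad}

\title{Odd $4$-coloring of sparse graphs and planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is {\it odd} if every non-isolated vertex sees some color an odd number of times among its neighbors.
Cranston conjectured that $\mad(G)<\frac{4c}{c+2}$ guarantees an odd $c$-coloring for all $c\ge4$.
This is known for $c\ge 5$, and $5$-cycles make it false for $c=4$.
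Cho, Choi, Kwon, and Park showed that four colors suffice when $\mad(G)<\frac{22}{9}$ and there is no induced $5$-cycle, and asked whether this threshold can be raised.

We raise it to the conjectured value $\frac83$, which is optimal.
More precisely, if $\mad(G)\le\frac83$ and every induced $5$-cycle has a vertex of odd degree, then $G$ is odd $4$-colorable if and only if it does not contain a $1$-subdivision of $K_5$ whose subdivision vertices have degree $2$ in $G$.
Hence planar graphs with girth at least $8$ are odd $4$-colorable; the previous bound on the girth was $10$.
We also give new obstructions containing $5$-cycles, which answer a question of Wang and Yang in the negative.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs.
A proper $c$-coloring of a graph $G$ is an {\it odd $c$-coloring} if, for each non-isolated vertex $v$, some color is used on an odd number of neighbors of $v$.
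The least $c$ for which such a coloring exists is the {\it odd chromatic number} $\chi_o(G)$.

Odd colorings are due to Petru\v sevski and \v Skrekovski~\cite{PS}, who conjectured that five colors suffice for planar graphs and proved that nine do.
The bound was lowered to eight by Petr and Portier~\cite{PP}, and to seven by Jim\'enez, Lintzmayer, and Sambinelli~\cite{JLS}.

The {\it maximum average degree} $\mad(G)$ is the largest average degree of a non-empty subgraph of $G$.
Let $K_n^*$ denote $K_n$ with each edge subdivided once.
A copy of $K_n^*$ in $G$ is {\it pure} if its subdivision vertices have degree $2$ in $G$.
An odd coloring gives distinct colors to the $n$ branch vertices of a pure copy.
Since $\mad(K^*_{c+1})=\frac{4c}{c+2}$, the threshold in the following conjecture of Cranston cannot be increased.

\begin{conjecture}[\cite{Cranston}]\label{conj}
Let $c\ge4$. Every graph $G$ with $\mad(G)<\frac{4c}{c+2}$ satisfies $\chi_o(G)\le c$.
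\end{conjecture}

Cranston~\cite{Cranston} settled $c\in\{5,6\}$, and Cho, Choi, Kwon, and Park~\cite{CCKP} settled $c\ge7$.
In both papers the conclusion is that $\mad(G)\le\frac{4c}{c+2}$ implies $\chi_o(G)\le c$ unless $G$ contains $K^*_{c+1}$.
Wang and Yang~\cite{WY} showed that only pure copies need to be excluded.

The case $c=4$ is different, as $\chi_o(C_5)=5$.
In fact, no connected graph whose blocks are all $5$-cycles is odd $4$-colorable~\cite{CPS,CCKP}.
Cho et al.~\cite{CCKP} proved that $\chi_o(G)\le4$ if $\mad(G)<\frac{22}9$ and $G$ has no induced $5$-cycle, and they asked for a larger threshold.
Wang and Yang~\cite{WY} studied graphs with $5$-cycles at the same threshold, but to our knowledge the value $\frac{22}9$ has not been improved.
We show that the theorem for $c\ge5$ holds for $c=4$ as well, once induced $5$-cycles consisting of vertices of even degree are excluded.

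\begin{theorem}\label{thm:main}
Let $G$ be a graph with $\mad(G)\le\frac83$ in which every induced $5$-cycle has a vertex of odd degree.
Then $\chi_o(G)\le4$ if and only if $G$ has no pure copy of $K_5^*$.
\end{theorem}

\begin{corollary}\label{cor:mad}
Every graph $G$ with $\mad(G)<\frac83$ and no induced $5$-cycle is odd $4$-colorable.
\end{corollary}

The bipartite graph $K_5^*$ shows that Corollary~\ref{cor:mad} is sharp.

Wang and Yang~\cite{WY} asked whether, up to the threshold $\frac83$, the only obstruction to odd $4$-colorability is a component whose blocks are all $5$-cycles.
The answer is no.
For odd $p$ and $q$, let $\Theta_{p,q}$ consist of two vertices $u,v$ joined by $p$ paths of length $2$ and $q$ paths of length $3$, all internally disjoint.
Suppose that it has an odd $4$-coloring.
Then $u$ and $v$ have different colors, say $1$ and $2$, and all other vertices are colored $3$ or $4$.
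Each path of length $3$ uses both $3$ and $4$, so the numbers of neighbors of $u$ and of $v$ colored $3$ have an odd sum.
Thus one of $u,v$ sees $3$ an even number of times.
Since its degree is even, it also sees $4$ an even number of times, a contradiction.
These graphs are $2$-connected, with $\mad(\Theta_{1,3})=\frac{22}9$ and $\mad(\Theta_{3,1})=\frac{18}7$.
In particular, $\Theta_{1,3}$ is an exception to the characterization for $\mad(G)\le\frac{22}9$ stated in the arXiv version of~\cite{WY}.

For planar graphs, odd $4$-colorability was proved for girth at least $11$ in~\cite{CCKP}, and for girth at least $10$ by Anderson et al.~\cite{Anderson}.
By Euler's formula, a graph with girth at least $8$ on a surface of non-negative Euler characteristic has maximum average degree at most $\frac83$.
As $K_5^*$ has girth $6$, Theorem~\ref{thm:main} yields the following.

\begin{corollary}\label{cor:planar}
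Every graph with girth at least $8$ that embeds in the plane, the projective plane, the torus, or the Klein bottle is odd $4$-colorable.
\end{corollary}

Our proof uses the potential method, in the spirit of Kostochka and Yancey~\cite{KY}.
The parity conditions on vertices linked by paths of degree-$2$ vertices are grouped into a single weighted constraint.
We replace each such constraint by a few local ones without losing sparsity, and finish by discharging.
The only outside result we need is a case of Brooks' Theorem~\cite{Brooks}: a connected $4$-regular graph other than $K_5$ is $4$-colorable.

Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:red} describes a minimum counterexample.
In Section~\ref{sec:key} we state a key lemma on systems of constraints and derive Theorem~\ref{thm:main} from it.
The reductions and the discharging for the key lemma are in Sections~\ref{sec:request} and~\ref{sec:discharge}.
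Section~\ref{sec:future} lists what remains open.

\section{A lemma on threads and preliminaries}\label{sec:prelim}

We write $d(v)$ for the degree of $v$, and $N[S]$ for a vertex set $S$ together with its neighbors.
From now on, the colors are the elements of the group $A=\mathbb Z_2\times\mathbb Z_2$.
As in Tait's classical correspondence, a coloring $\vp$ gives each edge $uv$ the {\it label} $\vp(u)+\vp(v)$, and $\vp$ is proper exactly when no label is $0$.

Let $v$ have even degree.
The sum of the labels at $v$ equals the sum of the colors of its neighbors, and we say $v$ is {\it satisfied} if this sum is non-zero.
In a proper coloring, either zero or two colors appear an odd number of times on the neighbors of $v$.
So $v$ is satisfied if and only if it sees some color an odd number of times.
A vertex of odd degree always sees such a color.

Let $T$ be a set of vertices of positive even degree.
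A {\it $T$-coloring} is a proper coloring in which every vertex of $T$ is satisfied; a similar relaxation is used in~\cite{WY}.
A vertex is {\it inner} if it has degree $2$ and belongs to $T$.
All other vertices are {\it nodes}.
We prove the following statement, which gives Theorem~\ref{thm:main} when $T$ consists of all vertices of positive even degree.

\begin{theorem}\label{thm:T}
Let $\mad(G)\le\frac83$, and let $T$ be a set of vertices of positive even degree in $G$.
If $G[T]$ has no induced $5$-cycle, and $G$ has no copy of $K_5^*$ whose subdivision vertices are all inner, then $G$ has a $T$-coloring.
\end{theorem}

An edge between two nodes is {\it direct}.
For $k\ge1$, a {\it $k$-thread} is a path or cycle $ux_1\ldots x_kv$ whose {\it ends} $u,v$ are nodes and whose other $k$ vertices are inner.
Once $u$ and $v$ are colored, the {\it gap} of the thread is $\delta=\vp(u)+\vp(v)$.
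Coloring $x_1,\ldots,x_k$ properly so that all of them are satisfied amounts to choosing a {\it labeling} of the thread.
This is a sequence $(t_0,\ldots,t_k)$ of non-zero elements of $A$ with sum $\delta$ in which consecutive terms differ.

An element $p\in A$ is {\it harmless} for the thread (at $u$) if for every $q\in A$ there is a labeling with $t_0\ne p$ and $t_k\ne q$.
So if $u\ne v$ and the other labels at $u$ have a harmless sum, then the thread can satisfy both of its ends.
The following lemma is essentially a reformulation of extension arguments in~\cite{CCKP,Anderson}.

\begin{lemma}\label{lem:thread}
Consider a $k$-thread with gap $\delta$, where $\delta\neq0$ if $k=1$, and let $p\in A$.
There is a labeling with $t_0\ne p$.
Moreover, $p$ is harmless in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $k\le2$ and $p\in\{0,\delta\}$,
\item $k\in\{2,3\}$ and $\delta=0$,
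\item $k=3$ and $p\ne\delta$,
\item $k\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\delta=0$, then $(\alpha,\alpha+\beta,\beta)$ and $(\alpha,\beta,\alpha,\beta)$ are labelings for all distinct non-zero $\alpha,\beta$.
If $\delta\ne0$, then write $A=\{0,\delta,\alpha,\beta\}$.
The sequences
\[(\alpha,\beta),\qquad(\alpha,\delta,\alpha),\qquad(\delta,\alpha,\delta,\beta),\qquad(\delta,\alpha,\beta,\delta)\]
are labelings, and they remain so after reversal or after exchanging $\alpha$ and $\beta$.
This proves all assertions for $k\le3$.

For $k\ge4$, given $q$, choose $t_0\notin\{0,p,q\}$.
We need a labeling of a $(k-1)$-thread with gap $\delta+t_0$ whose first term is not $t_0$ and whose last term is not $q$.
If $k=4$, then one of $t_0,q$ differs from this gap, so (iii) applies at the corresponding end.
If $k\ge5$, then we use induction.
\end{proof}

Suppose that some threads form a forest on a set of colored nodes, with a root in each tree.
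By Lemma~\ref{lem:thread}, we can label these threads from the leaves toward the roots so that, at each non-root node, the sum of the labels assigned so far avoids one prescribed value.
We call this labeling the forest {\it greedily}.
The prescribed value is $0$ unless we say otherwise.

\section{Reducible configurations}\label{sec:red}

Let $(G,T)$ be a counterexample to Theorem~\ref{thm:T} with $|V(G)|$ minimum and, subject to that, $|T|$ minimum.
It is fixed until the end of Section~\ref{sec:discharge}.
For every non-empty vertex set $S$, the graph $G-S$ has a $(T\setminus N[S])$-coloring, and ``color $G-S$'' means choosing one.

Clearly $G$ is connected.
A cycle of length other than $5$ has an odd $4$-coloring, obtained by concatenating the patterns $123$ and $1234$.
Hence $G$ has a node, and each inner vertex is on exactly one thread.
For a node $v$, let $n_0(v)$ be the number of direct edges at $v$, and let $n_k(v)$ be the number of $k$-threads at $v$.
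Note that a node in $T$ has even degree at least $4$.

\begin{claim}\label{clm:basic}
The following hold:
\begin{enumerate}[\rm(i)]
\item Every thread has distinct ends and at most three inner vertices.
\item Every thread either has both ends in $T$, or is a $1$-thread with no end in $T$.
\item The ends of a $1$-thread are joined neither by a direct edge nor by another $1$-thread.
\item Every node $v\notin T$ satisfies $2n_0(v)+n_1(v)\ge4$.
\end{enumerate}
\end{claim}
\begin{proof}
(i), (ii) Let $S$ be the set of inner vertices of a $k$-thread with $k\ge2$, and color $G-S$.
By Lemma~\ref{lem:thread}, the coloring extends to a $T$-coloring if an end is outside $T$, or if the ends are distinct and $k\ge4$.
If both ends equal a node $u\in T$, then the thread is an induced cycle of $G[T]$, so it has an odd $4$-coloring.
By permuting its colors, we can keep the color of $u$ and give its two edges at $u$ any non-zero sum of labels.
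So the coloring extends again.
Finally, if a $1$-thread has exactly one end $u$ in $T$, then take a $(T\setminus\{u\})$-coloring of $G$ and relabel the thread to satisfy $u$.

(iii) Otherwise, a $(T\setminus\{z\})$-coloring is a $T$-coloring, where $z$ is the inner vertex of the thread.

(iv) Let $S$ consist of $v$ and its inner neighbors, and color $G-S$.
Each direct edge $vu$ forbids at most two colors at $v$, namely the color of $u$ and, if $u\in T$, the color leaving $u$ unsatisfied.
By (ii), each thread at $v$ forbids only the color of its other end.
All four colors must be forbidden.
\end{proof}

Let $\Gamma$ be the graph on the nodes whose edges are the direct edges and the $1$-threads.
It is simple by Claim~\ref{clm:basic}.
Moreover,
\begin{equation}\label{eq:K5}
\Gamma\text{ does not contain }K_5.
\end{equation}
Indeed, a $K_5$ using $i$ threads gives a subgraph of $G$ with $5+i$ vertices and $10+i$ edges.
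Then $\mad(G)\le\frac83$ forces $i=10$, which is excluded by hypothesis.

Let $M$ be the multigraph on the nodes in $T$ whose edges are the threads between them.
For a component $K$ of $M$, let $W(K)$ consist of $V(K)$ and all nodes joined to $V(K)$ by a direct edge.
A proper coloring of $\Gamma[W(K)]$ {\it extends to $K$} if the threads of $K$ can be labeled so that every node of $K$ is satisfied.
Greedy coloring around a cycle of threads, which we use next, also appears in~\cite{Anderson}.

\begin{claim}\label{clm:extend}
A proper coloring of $\Gamma[W(K)]$ extends to $K$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item a $2$-thread of $K$ has gap $0$,
\item a cycle of $K$ contains a $3$-thread,
\item a cycle of $K$ contains two threads with different gaps.
\end{enumerate}
\end{claim}
\begin{proof}
In each case, the threads that are not mentioned are labeled first and arbitrarily.

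(i) Let $e$ be the $2$-thread.
Greedily label a spanning forest of $K-e$ whose roots are the ends of $e$.
Then label $e$ using Lemma~\ref{lem:thread}~(ii).

(ii) Let $e$ be the $3$-thread, with ends $u,v$.
Greedily label a spanning tree of $K-e$ rooted at $v$, avoiding the gap of $e$ at $u$.
Then label $e$ using Lemma~\ref{lem:thread}~(iii).

(iii) Let $e_1,\ldots,e_r$ be the threads of the cycle in order, where $e_1$ and $e_r$ meet at $v$ and have different gaps.
By (i) and (ii), we may assume that they are all $1$- or $2$-threads with non-zero gaps.
Each of them then has exactly two labelings, whose labels at either end differ by its gap.
Greedily label a spanning forest whose roots are the nodes of the cycle.
The four ways to label $e_1$ and $e_r$ give four different sums at $v$, so only one of them fails to satisfy $v$.
Label $e_1$ so that $v$ is satisfied for both labelings of $e_r$.
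Then label $e_2,\ldots,e_r$ in order to satisfy the other nodes of the cycle.
\end{proof}

\begin{claim}\label{clm:M}
The multigraph $M$ is simple and bipartite, and each of its $3$-threads is a bridge.
If $P$ is a $2$-connected block of a component $K$ of $M$, then the following hold:
\begin{enumerate}[\rm(i)]
\item A proper coloring of $\Gamma[W(K)]$ that does not extend to $K$ is constant on each side of the bipartition of $P$.
\item Every node $v$ of $P$ satisfies $d_P(v)<d(v)$.
\end{enumerate}
\end{claim}
\begin{proof}
For each component $K$, the graph $G$ has a $(T\setminus V(K))$-coloring $\vp_K$.
Its restriction to $W(K)$ does not extend to $K$.
By Claim~\ref{clm:extend}, every $3$-thread is a bridge, and under $\vp_K$ the gaps on any cycle of $K$ are equal and non-zero.
These gaps sum to $0$, so $M$ is bipartite.

Suppose that two threads of $M$ join $u$ and $v$.
By Claim~\ref{clm:basic}~(iii), they are not both $1$-threads, and a $1$-thread and a $2$-thread would form an induced $5$-cycle in $G[T]$.
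So both are $2$-threads.
Let $S$ be the set of their inner vertices.
A $(T\setminus S)$-coloring of $G-S$ would extend to $G$ by giving both threads the same labeling.
Hence, by minimality, $G-S$ has a copy $F$ of $K_5^*$ whose subdivision vertices are in $T$ and have degree $2$ in $G-S$.
One of them must be $u$ or $v$, say $u$.
Then $v\notin V(F)$, since otherwise $G$ has a subgraph with $17$ vertices and $23$ edges.

The neighbors $a,b$ of $u$ in $F$ each lie on a cycle formed by three $1$-threads.
So $a,b\notin T$, by Claim~\ref{clm:basic}~(ii) and since $M$ is bipartite.
Color $G-(S\cup\{u\})$.
The rest of $F$ forces $a$ and $b$ to have the same color.
Let $q$ be the current sum of labels at $v$.
Color $u$ differently from $a$ so that the gap $\delta$ of the two threads is not in $\{0,q\}$, and give the two threads different labelings.
The sums at $u$ and $v$ become $\delta$ and $q+\delta$, so this is a $T$-coloring, a contradiction.
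Thus $M$ is simple.

Any two edges of $P$ lie on a common cycle, so (i) follows from Claim~\ref{clm:extend}~(iii).
For (ii), suppose that $d_P(v)=d(v)$.
By (i), $\vp_K$ uses at most two colors on $V(P)$, and we recolor $v$ with a third.
The coloring of $\Gamma$ remains proper.
It now extends to $K$ by (i), since each side of $P$ has at least two nodes.
As $v$ has no direct edge, we obtain a $T$-coloring, a contradiction.
\end{proof}

Fix a rooted spanning tree in each component of $M$.
The words root, parent, child, and descendant refer to these trees, and the {\it parent thread} of a node joins it to its parent.
The {\it type} $s(x)$ of a node $x$ of $M$ is $4$ if $x$ is a root, $3$ if its parent thread is a $3$-thread, and $2$ otherwise.
Let $\varepsilon(x)=1$ if $x$ has type $2$ and its parent thread is a bridge of $M$, and let $\varepsilon(x)=0$ otherwise.
Define the non-decreasing function $f_x$ by
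\[f_x(0)=0,\qquad f_x(j)=\max\{\varepsilon(x),\,j-s(x)\}\quad\text{for }j\ge1.\]
A node of $M$ is {\it heavy} if it has degree at least $6$ in $G$, has a child, and is on no cycle of $M$.
For a component $K$ of $M$, let
\[w_0(K)=2+\sum_{x\in V(K)}f_x(n_0(x))+|\{x\in V(K): x\text{ is heavy}\}|.\]

\begin{claim}\label{clm:count}
We have $|E(\Gamma)|+\sum_K w_0(K)\le2|V(\Gamma)|$, where $K$ ranges over the components of $M$.
\end{claim}
\begin{proof}
Let $n$, $e_0$, and $e_k$ be the numbers of nodes, direct edges, and $k$-threads, respectively.
The inequality $3|E(G)|\le4|V(G)|$ is equivalent to $3e_0+2e_1+e_2\le4n$.
For a node $x$, let $b(x)=n_0(x)+\frac12(n_1(x)+n_2(x))-2$.
Then
\[\sum_x b(x)=2e_0+e_1+e_2-2n\le 2n-|E(\Gamma)|.\]
By Claim~\ref{clm:basic}~(iv), $b(x)\ge0$ for $x\notin T$.
So it suffices to prove $\sum_{x\in V(K)}b(x)\ge w_0(K)$ for each $K$.

Let $e_3(K)$ be the number of $3$-threads of $K$.
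With $x$ ranging over the nodes of $K$ and $P$ over its blocks,
\begin{align*}
\sum_x b(x)&=\sum_x(d(x)-4)+2|V(K)|-|E(K)|-e_3(K)\\
&=2+\sum_x(d(x)-4)+\sum_P\bigl(2|V(P)|-2-|E(P)|\bigr)-e_3(K).
\end{align*}
Each bridge contributes $1$ to the last sum, and the number of bridges is $e_3(K)+\sum_x\varepsilon(x)$.
A $2$-connected block $P$ has at least four nodes, so it contributes at least $\sum_{x\in V(P)}\frac12(3-d_P(x))$.
Let $x$ lie in $q_x$ $2$-connected blocks, with total degree $D_x$ in them.
Then
\[\sum_x b(x)\ge2+\sum_x\bigl(g(x)+\varepsilon(x)\bigr),\qquad\text{where }g(x)=d(x)-4+\tfrac12(3q_x-D_x).\]

Suppose $q_x=0$.
Since $n_0(x)\le d(x)-1$ unless $x$ is a root, we have $n_0(x)-s(x)\le g(x)+\varepsilon(x)$.
Hence $f_x(n_0(x))\le g(x)+\varepsilon(x)$.
If $x$ is heavy, then it has a further thread and $g(x)\ge2$, so $f_x(n_0(x))+1\le g(x)+\varepsilon(x)$.

Suppose $q_x\ge1$, and let $\ell=d(x)-D_x\ge n_0(x)$.
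Then $g(x)=\ell+\frac12(D_x+3q_x-8)$.
If $q_x\ge2$, then $g(x)\ge\ell$.
If $q_x=1$, then $g(x)\ge\ell-\frac32$, and $\ell\ge1$ by Claim~\ref{clm:M}~(ii); when $\ell=1$, we have $D_x\ge3$ and so $g(x)\ge0$.
In all cases $g(x)\ge\max\{0,n_0(x)-2\}$, so $f_x(n_0(x))\le g(x)+\varepsilon(x)$.
\end{proof}

\section{Systems of constraints and a key lemma}\label{sec:key}

We now describe the coloring problems that arise after some sets of nodes have been colored up to translation.

A {\it system} has a non-empty set $U$ of nodes, partitioned into {\it cells}.
A cell is {\it small} if it has one node, and {\it large} otherwise.
The system has a map $\psi:U\to A$ that is a proper coloring of $\Gamma[C]$ for every cell $C$.
An {\it assignment} is a map $\vp:U\to A$ such that $\vp+\psi$ is constant on each cell.

A system also has a family of pairwise edge-disjoint {\it folds}.
A fold {\it at} $x\in U$ is a pair of direct edges $xa,xb$ such that $a$ and $b$ are in one cell and $\psi(a)=\psi(b)$.
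Thus its two labels cancel under every assignment.
If there is a fold at $x$, then we require that $x$ is a childless node of $M$ of type $2$, and that at least three direct edges of $G$ at $x$ are in no fold at $x$.
A direct edge $xy$ is {\it open at $x$} if it joins different cells and is in no fold at $x$.
Let $j(x)$ be the number of edges open at $x$.
For a component $K$ of $M$ with $W(K)\subseteq U$, let
\[\lambda(K)=\sum_{x\in V(K)}f_x(j(x))+|\{x\in V(K): x\text{ is heavy and }\{x\}\text{ is a cell}\}|.\]

Finally, a system has a list of {\it constraints} on assignments, each with a {\it carrier} contained in $U$ and a {\it weight}.
There are five kinds, where $\gamma$ denotes a constant in $A$.
\begin{itemize}
\item {\it Edge constraints} have weight $1$.
Every edge $uv$ of $\Gamma$ joining different cells gives the constraint $\vp(u)+\vp(v)\ne0$, with carrier $\{u,v\}$.
However, the two edges of a fold give equivalent constraints, and only one of these is listed.

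\item A {\it pair constraint} has weight $2$ and carrier $\{u,v\}$.
It consists of one or two inequalities $\vp(u)+\vp(v)\ne\gamma$.
Two are allowed only if $u$ or $v$ is in a large cell.

\item A {\it star constraint} has a {\it center} $x$ of type $3$ or $4$ and distinct {\it leaves} $y_1,\ldots,y_r\neq x$, where $r\ge1$.
These nodes form its carrier, and all leaves but at most one are joined to $x$ by direct edges.
It has weight $\max\{2,r-2\}$ and consists of one inequality $\sum_{i=1}^r(\vp(x)+\vp(y_i))\ne\gamma$.
If $\{x\}$ is a cell, then $r$ must be even and at least $4$.

\item A {\it triangle constraint} has weight $3$, a {\it center} $x$, and carrier $\{x,a,b,c\}$, where $xa,xb,xc$ are distinct direct edges in no fold at $x$.
It consists of the three inequalities saying that $\vp(a),\vp(b),\vp(c)$ are distinct.
We require that no node in a small cell is adjacent in $\Gamma$ to all of $x,a,b,c$.

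\item A {\it request} for a component $K$ of $M$ has carrier $W(K)$ and an integer weight at least $2+\lambda(K)$.
It says that $\vp$ extends to $K$.
A component has at most one request, and has none if it contains the center of a triangle constraint.
\end{itemize}
Note that different edges open at $x$ give different edge constraints.
A {\it solution} is an assignment obeying all constraints.

A {\it region} is a non-empty union of cells.
If a region $R$ has $p$ small cells and $q$ large cells, and the constraints with carrier in $R$ have total weight $w(R)$, then its {\it potential} is
\[\rho(R)=2p+q-w(R).\]
A system is {\it sparse} if every region has non-negative potential.

\begin{lemma}\label{keylem}
Every sparse system has a solution.
\end{lemma}

The {\it restriction} of a system to a region $R$ keeps the cells, folds, and constraints inside $R$.
Suppose that $R$ has at least two cells and that the restriction has a solution $\vp$.
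To {\it merge} $R$, we make it a single cell, replace $\psi$ by $\vp$ on $R$, and discard the constraints with carrier in $R$.
No $\lambda(K)$ increases, so the result is a system.
Every constraint is invariant under adding a constant to all colors, so a solution of the new system is a solution of the old one.
Regions disjoint from $R$ keep their potential, and a region $R'\supseteq R$ gets potential
\begin{equation}\label{eq:merge}
\rho(R')-\rho(R)+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:T}, assuming Lemma~\ref{keylem}]
Consider the system on $U=V(\Gamma)$ with only small cells and no folds, whose constraints are the edge constraints and a request of weight $w_0(K)$ for each component $K$ of $M$.
A solution would give a $T$-coloring of $G$, so this system is not sparse.
Let $R$ be a region of minimum potential.
Then $\rho(R)<0$, so $|R|\ge2$, and $R\ne U$ by Claim~\ref{clm:count}.

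Choose a node $y\notin R$ and color $G-\{y\}$.
This gives a solution of the restriction to $R$, which we use to merge $R$.
By~\eqref{eq:merge}, regions containing $R$ now have positive potential.
A region $R'$ disjoint from $R$ has $\rho(R')\ge\rho(R\cup R')-\rho(R)\ge0$.
So the new system is sparse and has no solution, contradicting Lemma~\ref{keylem}.
\end{proof}

\section{A minimum counterexample has no request}\label{sec:request}

Fix a counterexample to Lemma~\ref{keylem} with the fewest cells and, subject to that, the fewest requests.
Its restriction to any region $R\ne U$ has a solution.
If such a region has at least two cells, then $\rho(R)\ge2$, since otherwise merging it gives a smaller sparse system by~\eqref{eq:merge}.

Suppose that some component $K$ has a request, of weight $w$.
This section derives a contradiction.
Let $\rho'$ be the potential computed without this request.
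Since $\rho'(U)\ge w\ge2$,
\begin{equation}\label{eq:gap}
\rho'(R)\ge2\quad\text{for every region $R$ with at least two cells.}
\end{equation}
In particular, no edge constraint joins two large cells, and at most one joins a given large cell to a given small cell.

For a set $X\subseteq U$ meeting at least two cells, let $m(X)$ be the minimum of $\rho'(R)$ over all regions $R\supseteq X$.
Replacing the request by a constraint with carrier $X$ and weight at most $m(X)$ keeps the system sparse.
So we have a contradiction whenever such a pair, star, or triangle constraint, together with the edge constraints, implies the request.

\begin{claim}\label{clm:pay}
Let $X\subseteq U$ meet at least two cells.
If turning any region containing $X$ into one cell decreases $\lambda(K)$ by at least $i$, then $m(X)\ge i+2$.
\end{claim}
\begin{proof}
Suppose that $R\supseteq X$ has $\rho'(R)=m(X)\le i+1$.
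Since $w\ge2+\lambda(K)\ge i+2$ and $\rho(R)\ge0$, the region $R$ does not contain $W(K)$.
So we can merge $R$ and decrease the weight of the request by $i$.
Let $R'\supseteq R$ be a region.
If $W(K)\not\subseteq R'$, then its new potential is $\rho'(R')-\rho'(R)+1\ge1$.
Otherwise, it is $\rho(R')-\rho'(R)+1+i\ge0$.
Thus we obtain a sparse system with fewer cells and no solution, a contradiction.
\end{proof}

\begin{claim}\label{clm:block}
Every $2$-connected block $P$ of $K$ has all its nodes in one cell.
\end{claim}
\begin{proof}
Suppose that two nodes $u,v$ on the same side of $P$ are in different cells.
By Claim~\ref{clm:M}~(i) and~\eqref{eq:gap}, we can replace the request by the pair constraint $\vp(u)+\vp(v)\ne0$, a contradiction.
So each side lies in one cell, which is large.

Suppose that these two cells differ.
By~\eqref{eq:gap}, their union contains the carrier of no constraint, except possibly the request.
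In particular, all threads of $P$ are $2$-threads.
Delete the request, and merge the two cells so that one of these threads has gap $0$.
The new system is sparse by~\eqref{eq:merge} and~\eqref{eq:gap}, so it has a solution.
This solution extends to $K$ by Claim~\ref{clm:extend}~(i), a contradiction.
\end{proof}

A node $x$ of $K$ is {\it settled} if $j(x)=0$ and its parent, if any, is in the same cell as $x$.
Suppose that all nodes of $K$ are settled.
Then they lie in one large cell $C$.
No edge of a fold at one of these nodes leaves $C$, since no edge constraint joins two large cells.
So $W(K)\subseteq C$ and $\rho(C)<0$, which is impossible.

Hence we can choose an unsettled node $x$ whose proper descendants are all settled.
Let $B$ be its cell, let $j=j(x)$, and let $xy_1,\ldots,xy_j$ be the edges open at $x$.
If $x$ is not the root, then let $v$ be its parent and let $\delta=\vp(x)+\vp(v)$.

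A thread with both ends in one cell has the same gap under all assignments.
By Claim~\ref{clm:block}, we can therefore fix, once and for all, a labeling of each thread of $K$ outside the spanning tree.
At a settled node, the sum of the labels of the direct edges does not depend on the assignment either.
So we can greedily fix labelings of the parent threads of the proper descendants of $x$ such that these descendants are satisfied under every assignment.
The labels at $x$, apart from the one on its parent thread, then have sum
\[\tau=\gamma+\sum_{i=1}^j\bigl(\vp(x)+\vp(y_i)\bigr)\]
for a constant $\gamma$.

\begin{claim}\label{clm:tau}
An assignment obeying the edge constraints extends to $K$ if either $x$ is the root and $\tau\ne0$, or $\tau$ is harmless for the parent thread of $x$.
\end{claim}
\begin{proof}
The first case is immediate.
In the second, remove $x$ and its descendants from the spanning tree, and greedily label the remaining tree with $v$ as its root.
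Then label the parent thread of $x$ to satisfy both $x$ and $v$.
\end{proof}

If $B$ is small, then $x$ has no child, and it is on no cycle of $M$ by Claim~\ref{clm:block}.
So its parent thread, if any, is its only thread.
In this situation, $j=d(x)$ for type $4$, $j=d(x)-1$ for type $3$, and $j$ is odd and at least $3$ for type $2$.
Thus the following five cases are exhaustive.

\medskip
\noindent{\bf Case 1:} $s(x)\in\{3,4\}$.

Consider the inequality $\tau\ne0$ if $s(x)=4$, and $\tau\ne\delta$ if $s(x)=3$.
It implies the request by Claim~\ref{clm:tau} and Lemma~\ref{lem:thread}~(iii).
It is a star constraint with center $x$, whose leaves are $y_1,\ldots,y_j$ and, if $s(x)=3$, also $v$.
The leaves are distinct, because a $3$-thread and a direct edge with the same ends form an induced $5$-cycle in $G[T]$.
If $B$ is small, then there are $d(x)$ leaves, as required.
The weight is $2+f_x(j)$.
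The carrier $X$ meets at least two cells as $x$ is unsettled, and $m(X)\ge2+f_x(j)$ by Claim~\ref{clm:pay}.
So this constraint can replace the request, a contradiction.

\medskip
\noindent{\bf Case 2:} $s(x)=2$ and $j=0$.

Here $B$ is large, $v\notin B$, and $\tau=\gamma$.
If $\gamma=0$, then $\tau$ is always harmless and the request can be deleted.
Otherwise, by~\eqref{eq:gap}, we can replace the request by the pair constraint saying that $\delta\in\{0,\gamma\}$.
This makes $\tau$ harmless by Lemma~\ref{lem:thread}~(i) and (ii), a contradiction.

\medskip
\noindent{\bf Case 3:} $s(x)=2$, $j\ge1$, and $B$ is large.

Each $\{y_i\}$ is a cell, so $X=B\cup\{y_1,\ldots,y_j\}$ is a region.
By Claim~\ref{clm:pay},
\begin{equation}\label{eq:case3}
j\le f_x(j)+2\le m(X)\le\rho'(X)\le j+1.
\end{equation}
Delete the request.
By~\eqref{eq:case3}, at most one constraint has its carrier in $X$ besides the $j$ edge constraints between $B$ and the $y_i$.
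If it exists, then it has weight $1$, and by~\eqref{eq:gap} it joins two of the $y_i$, say $y_1$ and $y_2$.
So, in a solution of the restriction to $X$, the labels of $xy_1,\ldots,xy_j$ are arbitrary non-zero elements, except that the first two may have to differ.
It follows that $\tau$ takes at least three values over these solutions.
It takes all four if $j\ge3$, or if $j=2$ and there is no extra constraint.

If the parent thread is a bridge, then $f_x(j)\ge1$, so $\rho'(X)\ge3$.
Hence one of the last two situations occurs, and we can choose $\tau=0$.
Otherwise $v\in B$ by Claim~\ref{clm:block}, so $\delta$ is constant, and at least two elements of $A$ are harmless by Lemma~\ref{lem:thread}.
Either way, we can merge $X$ using a solution for which $\tau$ is harmless under every assignment obeying the edge constraints.
The new system is sparse by~\eqref{eq:merge} and~\eqref{eq:case3}.
It therefore has a solution, which extends to $K$ by Claim~\ref{clm:tau}, a contradiction.

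\medskip
\noindent{\bf Case 4:} $s(x)=2$, $B$ is small, and $j\ge5$.

Since $f_x(j)-f_x(j-2)=2$, Claim~\ref{clm:pay} gives $m(\{x,y_1,y_2\})\ge4$.
Hence $\{y_1\}$ and $\{y_2\}$ are cells, and no constraint has its carrier in $\{y_1,y_2\}$.
Adding $x$ to a region containing $y_1,y_2$ does not increase $\rho'$, so also $m(\{y_1,y_2\})\ge4$.

Merge $\{y_1,y_2\}$ with equal colors, declare $xy_1,xy_2$ a fold at $x$, and decrease the weight of the request by $2$.
These two edges were in no fold before, because they were open at $x$ and $B$ is small.
As $\lambda(K)$ decreases by at least $2$, the result is a system.
For a region containing $y_1,y_2$, the merge decreases $\rho'$ by $3$.
If the region also contains $x$, then it loses an edge constraint, so the net decrease is $2$.
Thus regions containing $W(K)$ keep their potential, and all other affected regions have potential at least $1$.
The new system is sparse and has fewer cells, a contradiction.

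\medskip
\noindent{\bf Case 5:} $s(x)=2$, $B$ is small, and $j=3$.

Let $X=\{x,y_1,y_2,y_3\}$, so $m(X)\ge3$ by Claim~\ref{clm:pay}.
Here $\gamma=0$.
If the nodes of $X$ get distinct colors, then $\tau=0$, which is harmless.
So we can replace the request by a triangle constraint with center $x$ and carrier $X$, unless some node in a small cell is adjacent in $\Gamma$ to all of $X$.

Suppose that such a node exists.
The edges of folds at $x$ lead to large cells, so this node is $v$, and the parent thread is a $1$-thread $xzv$.
A $1$-thread between $v$ and some $y_i$ would create an induced $5$-cycle in $G[T]$, by Claim~\ref{clm:basic}~(ii) and (iii).
Hence $vy_1,vy_2,vy_3$ are direct edges.

If $d(v)=4$, then $V(K)=\{x,v\}$, and the sum of the labels is $\vp(y_1)+\vp(y_2)+\vp(y_3)+\vp(z)$ at both $x$ and $v$.
Labeling the thread to satisfy $x$ also satisfies $v$, so the request can be deleted, a contradiction.

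If $d(v)\ge6$, then $v$ is heavy, since it is on no cycle of $M$ by Claim~\ref{clm:block}.
Putting $X\cup\{v\}$ into one cell decreases $\lambda(K)$ by at least $f_x(3)+1=2$.
So $m(X\cup\{v\})\ge4$ by Claim~\ref{clm:pay}.
However, there is no fold at $v$, so the thread $xzv$ and the six edges $xy_i,vy_i$ give seven different edge constraints.
Hence $m(X\cup\{v\})\le10-7=3$, a contradiction.

\section{Sparse systems have solutions}\label{sec:discharge}

We continue with the counterexample of Section~\ref{sec:request}, which has no request.

By sparsity, no carrier lies inside one cell.
Also, for a triangle constraint with center $x$ and carrier $\{x,a,b,c\}$, the nodes $a,b,c$ are in three different cells.
Indeed, suppose that $a$ and $b$ share a cell.
Start from this cell, and add the cell of $x$ and then the cell of $c$, if they are new.
The resulting region has potential at most $1+(2-2)+(2-1)-3<0$, which is impossible.

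Every constraint consists of inequalities, each saying that the colors of a list of nodes do not have a certain sum.
An inequality {\it involves} a cell if its list has an odd number of entries in that cell.
In that case, when all other cells are colored, it forbids exactly one of the four colorings of the cell.
Otherwise it does not depend on the coloring of the cell.
Each inequality of an edge, pair, or triangle constraint involves exactly two cells.

Let $\mathcal S$ be a minimal family of these inequalities that no assignment obeys.
A cell is {\it active} if a member of $\mathcal S$ involves it.
At least four members involve each active cell, since otherwise we could obey all other members and then recolor that cell.
A constraint is {\it used} if one of its inequalities is in $\mathcal S$.
Let $R$ be the union of all cells meeting the carrier of a used constraint.

From now on we consider only cells in $R$ and constraints with carrier in $R$.
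Let the initial charge be $-2$ for a small cell, $-1$ for a large cell, and the weight for a constraint.
The total charge is $-\rho(R)\le0$.
We apply the rules below, where an inactive cell is {\it poor} if it receives nothing by (R2).
\begin{enumerate}[(R1)]
\item For each inequality in $\mathcal S$, its constraint sends $\frac12$ to each cell that it involves.
\item Each used star constraint sends $1$ to each inactive cell that contains one of its leaves but not its center.
\item Each edge constraint with exactly one end in a poor cell sends $1$ to that cell.
\item Each used triangle constraint sends $2$ to each poor cell containing a node of its carrier other than its center.
\end{enumerate}

\begin{claim}\label{clm:constraint}
Each constraint has non-negative final charge.
\end{claim}
\begin{proof}
An edge constraint that sends charge by (R3) is not used, so each edge constraint sends at most $1$.
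A pair constraint sends at most $2$.
If a triangle constraint sends charge by (R4), then it does so once and only one of its inequalities is in $\mathcal S$.
So each triangle constraint sends at most $3$.

Consider a used star constraint with $r$ leaves, of which $r'$ are outside the cell of the center.
A cell receiving charge from it by (R2) contains an even number of leaves, and hence at least two.
The cell of the center is involved exactly when $r'$ is odd.
So the constraint sends at most $\lceil r'/2\rceil\le\max\{2,r-2\}$.
\end{proof}

\begin{claim}\label{clm:cell}
Each cell has non-negative final charge.
If there is a poor cell, then some final charge is positive.
\end{claim}
\begin{proof}
An active cell receives at least $2$ by (R1), and a cell receiving charge by (R2) is large.
Let $C$ be a poor cell.
It meets the carrier of a used star or triangle constraint.

In the case of a star constraint, $C$ contains the center.
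The number $r'$ of leaves outside $C$ is positive and even, and none of these leaves is in a poor cell.
So $C$ receives at least $r'-1$ by (R3).
If $r'\ge4$, then its final charge is positive.
If $r'=2$, then $C$ is large by the definition of a star constraint, so its final charge is non-negative.
In this case the star constraint sends at most $1$, and its own final charge is positive.

Now consider a triangle constraint with center $x$ and carrier $\{x,a,b,c\}$, where the inequality on $a,b$ is in $\mathcal S$.
The cells of $a$ and $b$ are active, so $C$ contains $x$ or $c$.
It receives at least $2$, from the edges $xa,xb$ by (R3) or from the triangle constraint by (R4).
If $C$ is large, then its final charge is positive.
If $C$ is small, then the edge constraint given by $xc$ either sends a third unit to $C$ or keeps its charge.
\end{proof}

Since the total charge is at most $0$, all final charges are $0$ and no cell is poor.
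So every edge constraint is used.
A cell receiving charge by (R2) would be joined to the center by a direct edge, and hence would be active.
Thus (R2) never applies, and all cells are active.
It follows that every cell is small and is involved in exactly four members of $\mathcal S$, and that every constraint sends its entire weight by (R1).
In particular, there is no pair constraint, and all inequalities of all triangle constraints are in $\mathcal S$.

\begin{claim}\label{clm:star}
No star constraint is used.
\end{claim}
\begin{proof}
Suppose that an assignment violates exactly one member of $\mathcal S$, and that this member involves a node $u$.
Then the four members involving $u$ forbid four different colors at $u$, since otherwise recoloring $u$ would make all of $\mathcal S$ hold.

Suppose that $h\in\mathcal S$ comes from a star constraint with center $x$.
Since $\{x\}$ is a cell, $h$ involves its leaves but not $x$, and three leaves $a,b,c$ are joined to $x$ by direct edges.
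The members of $\mathcal S$ involving $x$ are the inequalities of $xa,xb,xc$ and one more, say $h'$.

Let $\vp$ be an assignment violating only $h$ among the members of $\mathcal S$.
If we recolor $a$ with $\vp(x)$, then only the inequality of $xa$ is violated.
The four inequalities at $x$ now forbid different colors, so $\vp(b)\ne\vp(c)$.
By symmetry, $\vp(x),\vp(a),\vp(b),\vp(c)$ are distinct.
Hence, after $a$ is recolored, the color forbidden at $x$ by $h'$ is $\vp(a)$.
In other words, exchanging the colors of $x$ and $a$ in $\vp$ violates $h'$.

If $h'$ involved $a$, then this exchange would not change its sum, yet $\vp$ obeys $h'$.
So $h'$ does not involve $a$, and it forbids $\vp(a)$ at $x$ already under $\vp$.
By symmetry it also forbids $\vp(b)$, but it forbids only one color, a contradiction.
\end{proof}

Therefore $\mathcal S$ asks for a proper $4$-coloring of a $4$-regular graph on $R$.
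This graph is simple and connected by the minimality of $\mathcal S$, so it is $K_5$ by Brooks' Theorem.
By~\eqref{eq:K5}, some triangle constraint is used, say with center $x$ and carrier $\{x,a,b,c\}$.
Together with the edges $xa,xb,xc$, it accounts for all six pairs of these four nodes.
Every triangle of the $K_5$ contains one of these pairs, so no other triangle constraint is used.
Thus the fifth node is adjacent in $\Gamma$ to all of $x,a,b,c$, contrary to the definition of a triangle constraint.

This proves Lemma~\ref{keylem}, and with it Theorems~\ref{thm:T} and~\ref{thm:main}.

\section{Future directions}\label{sec:future}

Theorem~\ref{thm:main} shows that every graph with $\mad(G)<\frac83$ and $\chi_o(G)>4$ has an induced $5$-cycle whose vertices all have even degree.
We have not classified these graphs, and the graphs $\Theta_{p,q}$ show that their blocks need not be $5$-cycles.

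\begin{question}
Let $G$ be a connected graph with $\mad(G)<\frac83$ and $\chi_o(G)>4$ that contains neither $\Theta_{1,3}$ nor $\Theta_{3,1}$.
Must every block of $G$ be a $5$-cycle?
\end{question}

Following~\cite{CCKP}, let $g_4$ be the least $g$ such that all planar graphs with girth at least $g$ are odd $4$-colorable.
Corollary~\ref{cor:planar} and the lower bound recorded in~\cite{CCKP} give $6\le g_4\le8$.
The conjecture that $g_4=6$ (see~\cite{CPS,CCKP}) remains open.
Since $K_5^*$ has maximum average degree $\frac83$, lowering the upper bound requires more than a density bound and the absence of $5$-cycles.

\begin{question}
Is every planar graph with girth at least $7$ odd $4$-colorable?
\end{question}

\end{document}
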